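# When can the stop mass be below the top mass?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve in closed form the tree-level problem of vacuum stability in the Higgs–stop sector of the Minimal Supersymmetric Standard Model (MSSM), for a heavy pseudoscalar Higgs boson. For any pseudoscalar mass, stability bounds the stop mixing by $|X_t|\le1.14\,(m_{\tilde t_1}+m_{\tilde t_2})$. With universal soft terms, one-loop running and $\tan\beta\le10$, a stop below the top then requires $m_0^2>3.1\,m_{1/2}^2-11\,m_t^2$, whatever the trilinear coupling. For $5\le\tan\beta\le10$ and a heavy gluino it requires $m_0>3\,m_{1/2}$. Conversely, at $m_0=4\,m_{1/2}$ such a stop occurs, without a deeper minimum in the stop directions, for every $\tan\beta$ between 1.7 and 10.

## 1 Introduction

The heavy top quark has strong consequences for supersymmetric unification. De Boer, Ehret and Kazakov [1] combined its mass with gauge and Yukawa unification and found $1.2<\tan\beta<5.5$. Their best fit had large stop mixing and a stop lighter than the top. The LHC has since pushed the gluino limit to about 2 TeV [2], so one would like to know what remains of this mechanism for a heavy spectrum.

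Large mixing can generate charge and colour breaking minima. The traditional condition $A_t^2\le3(m_Q^2+m_U^2+m_{H_2}^2+\mu^2)$ tests only one direction in field space [3]. Casas, Lleyda and Muñoz [4] improved it semi-analytically. The closest work to ours is that of Le Mouël [5,6]. He obtained the optimal bound for one Higgs field and two stops by a numerical procedure, and fitted it at $\tan\beta=\infty$ for ratios of the soft stop masses up to 3.

For universal soft terms, colour breaking near the top fixed point was discussed in [7]. Later scans [8,9,10] quote lower limits on the stop mass of 600–800 GeV from a stable vacuum, the larger value including the Higgs mass constraint. These limits refer to the scanned regions.

We work with the usual parameters $m_0$, $M\equiv m_{1/2}>0$, $A_0$, $\mu$ and $\tan\beta$, all real, and use the following constraints:

- the top mass and gauge coupling unification;
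- electroweak symmetry breaking;
- absence of a deeper minimum in the Higgs–stop sector;
- absence of a deeper minimum in the selectron direction.

The third constraint is solved exactly for large pseudoscalar mass $m_A$, which replaces the numerical step of [5,6]. It implies a simple limit on the physical stop masses, valid for any $m_A$ and without universality. We then derive limits that cover all $A_0$ and $\mu$ without a scan. Potentials are taken at tree level with running parameters, and all masses are running masses.

## 2 Top Mass Constraints

Let $t=\ln(M_{\rm GUT}^2/Q^2)$ and $x=\alpha_{\rm GUT}t/4\pi$. At one loop
$$r_i\equiv\frac{\alpha_i}{\alpha_{\rm GUT}}=\frac{M_i}{M}=\frac1{1+b_ix},\qquad b_i=\left(\tfrac{33}5,1,-3\right).$$
We take $1/\alpha_{\rm GUT}=26.3$ and $x=0.175$, corresponding to $Q\approx3$ TeV and $M_{\rm GUT}\approx10^{16}$ GeV. Then $r_i=(0.464,\,0.851,\,2.105)$ and
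$$g'^2=0.133,\qquad g^2=0.407,\qquad g_s^2=1.006.\tag{1}$$

The bottom and tau Yukawa couplings are neglected in the running, so results that use the running are restricted to $\tan\beta\le10$. For the top coupling $Y=h_t^2/16\pi^2$ one has [11]
$$Y=\frac{Y_0E}{1+6Y_0F},\qquad E=r_3^{16/9}r_2^{-3}r_1^{-13/99},\qquad F=\int_0^tE\,dt'.$$
At five equally spaced points from $0$ to $t$, $E$ equals $1,\ 1.510,\ 2.346,\ 3.825,\ 6.740$. The five-point quadrature rule gives $F=2.812\,t$, so $n\equiv tE/F=2.397$.

Write $m_t=yv$ with $y=h_t\sin\beta$ and $v=174$ GeV. For the running coupling at $Q$ we take $0.80\le y\le0.83$. The ratio of $Y$ to its fixed point value $E/6F$ is
$$\rho=\frac{6Y_0F}{1+6Y_0F}=\frac{y^2}{1.09\,\sin^2\beta}.\tag{2}$$
The condition $\rho<1$ reproduces the lower limit $\tan\beta\gtrsim1.2$ of [1]. We do not assume $b$–$\tau$ unification, on which their upper limit rests.

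## 3 Soft Masses and Electroweak Symmetry Breaking

The gauge contributions to the squared scalar masses, in units of $M^2$, are
$$
\begin{aligned}
c_Q&=\tfrac89(r_3^2-1)+\tfrac32(1-r_2^2)+\tfrac1{198}(1-r_1^2)=3.468,\\
c_U&=\tfrac89(r_3^2-1)+\tfrac8{99}(1-r_1^2)=3.114,\\
c_H&=\tfrac32(1-r_2^2)+\tfrac1{22}(1-r_1^2)=0.449.
\end{aligned}
$$
Put $\sigma=c_Q+c_U+c_H$, $\epsilon=tE'/E=2.482$ and $\Sigma=m_Q^2+m_U^2+m_{H_2}^2$, where a prime denotes $d/dt$. The renormalization group equations are
$$A_t'=M\epsilon'-6YA_t,\qquad \Sigma'=M^2\sigma'-6Y(\Sigma+A_t^2).$$
In this convention a positive $A_0$ increases $A_t$; the sign is opposite to that of [8,10].

The solution is known [11,12]. With $a=A_0+\epsilon M$ and $\langle f\rangle=F^{-1}\int_0^tEf\,dt'$, it reads
$$A_t=a-\rho\langle a\rangle,\qquad \Sigma=3m_0^2+\sigma M^2-\rho\langle3m_0^2+\sigma M^2+a^2\rangle+\rho^2\langle a\rangle^2,$$
as can be checked by differentiation. One has $\langle\epsilon\rangle=n-1$. Since $\sigma+\epsilon^2=(t^2E')'/E$, also $\langle\sigma+\epsilon^2\rangle=n\epsilon$.

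The Yukawa term is shared by $m_Q^2$, $m_U^2$ and $m_{H_2}^2$ in the ratio $1:2:3$. In terms of $\hat A=\langle a\rangle=A_0+1.397M$ this gives
$$
\begin{aligned}
A_t&=(1-\rho)\hat A+1.085M,\\
m_U^2&=(1-\rho)m_0^2+(3.114-1.333\rho)M^2-\tfrac13\rho(1-\rho)\hat A^2,\\
m_Q^2&=\tfrac12(m_0^2+m_U^2)+1.911M^2,\\
m_{H_2}^2&=\tfrac32m_U^2-\tfrac12m_0^2-4.222M^2,\qquad m_{H_1}^2=m_0^2+0.449M^2.
\end{aligned}\tag{3}
$$

Let $C=-\cos2\beta>0$, $g_Z^2=g^2+g'^2$ and $M_Z^2=g_Z^2v^2/2$. The minimization conditions of the Higgs potential are
$$m_{H_1}^2+\mu^2=m_A^2\sin^2\beta+\tfrac12CM_Z^2,\qquad m_{H_2}^2+\mu^2=m_A^2\cos^2\beta-\tfrac12CM_Z^2.\tag{4}$$
They fix $|\mu|$ and leave its sign free.

## 4 Vacuum Stability in the Stop Sector

This section and the next do not use universality. Let $H_1,H_2$ be the neutral Higgs fields and $L,R$ the two stop fields, aligned in colour, as in [10,13]. All four may be complex. With $D=|H_2|^2-|H_1|^2$, the potential is
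$$
\begin{aligned}
V={}&(m_{H_1}^2+\mu^2)|H_1|^2+(m_{H_2}^2+\mu^2)|H_2|^2-m_A^2\sin2\beta\,{\rm Re}(H_1H_2)\\
&+m_Q^2|L|^2+m_U^2|R|^2+h_t^2\left(|H_2L|^2+|H_2R|^2+|LR|^2\right)\\
&-2h_t\,{\rm Re}\left[(A_tH_2-\mu H_1^*)LR\right]+\tfrac{g_s^2}6\left(|L|^2-|R|^2\right)^2\\
&+\tfrac{g'^2}8\left(D+\tfrac13|L|^2-\tfrac43|R|^2\right)^2+\tfrac{g^2}8\left(D-|L|^2\right)^2 .
\end{aligned}
$$
We call the vacuum stable in this sector if $V$ nowhere falls below its electroweak value $V_0$.

Choose a gauge with $H_2=h\sin\beta$, $h\ge0$, and define
$$H=H_1^*\sin\beta-H_2\cos\beta,\qquad |L|^2=s\cos^2\varphi,\qquad |R|^2=s\sin^2\varphi,$$
with $0\le\varphi\le\pi/2$. The couplings enter through
$$d=d_L\cos^2\varphi+d_R\sin^2\varphi,\qquad d_L=\frac{g^2}4-\frac{g'^2}{12},\qquad d_R=\frac{g'^2}3,$$
$$q=\frac{h_t^2}4\sin^22\varphi+G\cos^22\varphi,\qquad G=\frac{g_s^2}6+\frac{2g^2g'^2}{9g_Z^2}.$$
Finally let $X_t=A_t-\mu\cot\beta$, $m_L^2=m_Q^2-Cd_Lv^2$ and $m_R^2=m_U^2-Cd_Rv^2$. Using (4) and completing squares, one finds
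$$
\begin{aligned}
V-V_0={}&m_A^2|H|^2+\frac{g_Z^2}8\left(D-Cv^2-\frac{4ds}{g_Z^2}\right)^2+qs^2\\
&+m_L^2|L|^2+m_R^2|R|^2+y^2h^2s-2\,{\rm Re}\left[\left(yX_th-\frac{h_t\mu}{\sin\beta}H\right)LR\right].
\end{aligned}\tag{5}
$$
After a choice of phases, the stop mass matrix is
$$\mathcal M^2=\begin{pmatrix}m_L^2+m_t^2&-m_t|X_t|\\-m_t|X_t|&m_R^2+m_t^2\end{pmatrix}.$$
Its eigenvalues are $m_1^2\le m_2^2$, and its mixing angle is $\theta$.

### The exact condition

Consider first $H=0$, where $D=Ch^2$, and give $LR$ the phase that minimizes $V$. Define
$$m^2(\varphi)=e^T\mathcal M^2e,\qquad e=(\cos\varphi,\sin\varphi)^T,\qquad T(\varphi)=y|X_t|\sin2\varphi .$$
Then (5) becomes
$$V-V_0=\frac{g_Z^2C^2}8(h^2-v^2)^2+s\left[m^2+(y^2-Cd)(h^2-v^2)-T(h-v)\right]+s^2\left(q+\frac{2d^2}{g_Z^2}\right).$$

As in [5], we eliminate $s$ at fixed $\varphi$. Instead of solving the remaining extremal equations, we use the fact that the first term is a perfect square.

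For $c_0\ge0$ and $c_2>0$, the polynomial $c_0+c_1s+c_2s^2$ is non-negative on $s\ge0$ exactly when $c_1+2\sqrt{c_0c_2}\ge0$. Stability is therefore equivalent to
$$m^2+K_\pm(h^2-v^2)-T(h-v)\ge0\quad\text{for all }\varphi\text{ and }h\ge0.\tag{6}$$
Here $K_+$ applies for $h\ge v$, $K_-$ applies for $h\le v$, and
$$K_\pm(\varphi)=y^2+C\left(\pm\sqrt{d^2+\tfrac12g_Z^2q}-d\right).\tag{7}$$
For the couplings of section 2, $0<K_-\le y^2\le K_+$.

Condition (6) is only quadratic in $h$. For $h=v+\eta$ with $\eta\ge0$ it reads
$$m^2-(T-2vK_+)\eta+K_+\eta^2\ge0.$$
For $h=v-\eta$ with $0\le\eta\le v$ it reads
$$m^2-(2vK_--T)\eta+K_-\eta^2\ge0.$$
The vertex of the second parabola never lies beyond $\eta=v$, so the upper limit on $\eta$ can be dropped. Hence **$V\ge V_0$ holds on $H=0$ if and only if, for every $\varphi$, $m^2(\varphi)\ge0$ and**
$$\boxed{\,2vK_--2m(\varphi)\sqrt{K_-}\ \le\ y|X_t|\sin2\varphi\ \le\ 2vK_++2m(\varphi)\sqrt{K_+}\,}\tag{8}$$
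No expansion in $v$ and no assumption of D-flatness has been made. The limit $\tan\beta\to\infty$ of (8) solves the problem treated numerically in [6].

### The heavy Higgs field

Condition (8) is necessary for every $m_A$. If it holds strictly, with $m_1>0$, it is also sufficient for all large enough $m_A$ at fixed $m_L,m_R,X_t,\mu,\beta$. To prove this, apply to (5) the inequalities $2|LR|\le s$ and
$$y^2h^2-y|X_t|h\ge-\frac{X_t^2}4,\qquad \frac{h_t|\mu H|s}{\sin\beta}\le\frac{qs^2}2+\frac{h_t^2\mu^2|H|^2}{2q\sin^2\beta}.$$
Since $q\ge\min(h_t^2/4,G)>0$, for large $m_A$ the set $\{V\le V_0\}$ has bounded $s$, $H$ and $D$. Because $C>0$, $h$ is bounded too, so the set is compact.

These sets shrink as $m_A$ grows. Their intersection lies in $H=0$, where strictness of (8) leaves only the electroweak vacuum. That vacuum has a positive definite Hessian. It therefore has a neighbourhood, common to all large $m_A$, in which $V>V_0$ at every other point. The nested compact sets eventually lie in this neighbourhood, which proves the claim.

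For finite $m_A$ we need a simpler sufficient condition. If $m_L^2,m_R^2\ge0$, dropping the non-negative gauge terms in (5) gives
$$
\begin{aligned}
V-V_0\ge{}&(m_L|L|-yh|R|)^2+(m_R|R|-yh|L|)^2+2yh|LR|\,(m_L+m_R-|X_t|)\\
&+\left(h_t|LR|-\frac{|\mu H|}{\sin\beta}\right)^2+\left(m_A^2-\frac{\mu^2}{\sin^2\beta}\right)|H|^2 .
\end{aligned}
$$
The vacuum is thus stable in this sector whenever
$$|X_t|\le m_L+m_R\qquad\text{and}\qquad|\mu|\le m_A\sin\beta.\tag{9}$$
This extends the three-field sufficient bound of [5] to both Higgs fields. By (4), the second inequality holds if $m_{H_1}^2\ge M_Z^2/2$.

## 5 Limits on the Stop Mixing

Let $\kappa_{\min}^2$ and $\kappa_{\max}^2$ be the smallest and largest values of $K_+(\varphi)/y^2$. From (1), $G=0.190$, $d_R=0.044$ and $d_L=0.091$.

The function $\sqrt{d^2+B}-d=B/(\sqrt{d^2+B}+d)$ increases with $B$ and decreases with $d$. Since $y^2/4\le G$, we have $q\le G/\sin^2\beta$. Also $C\le\sin^2\beta$. For every $\tan\beta$ it follows that
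$$\kappa_{\max}^2\le1+\frac{\sqrt{d_R^2+g_Z^2G/2}-d_R}{y^2}<\kappa^2,\qquad\kappa\equiv1.14.\tag{10}$$
In the other direction $\kappa_{\min}\ge1$ always. For $\tan\beta\ge10$, the inequalities $q\ge y^2/4$ and $d\le d_L$ give $\kappa_{\min}>1.09$.

Assume $m_1>0$. If $K_+$ is replaced by a constant $u^2/v^2$, the left side of (6) becomes $e^TN_u(\zeta)e$, where $\zeta=h/v$ and
$$N_u(\zeta)=\begin{pmatrix}m_L^2+m_t^2+u^2(\zeta^2-1)&-m_t|X_t|\zeta\\-m_t|X_t|\zeta&m_R^2+m_t^2+u^2(\zeta^2-1)\end{pmatrix}.$$
The off-diagonal entry is not positive. Non-negativity for $0\le\varphi\le\pi/2$ is therefore the same as positive semidefiniteness of $N_u$.

Now take the positive square root of the mass matrix,
$$\mathcal M=\frac{\mathcal M^2+m_1m_2}{m_1+m_2}=\begin{pmatrix}p&-w\\-w&\bar p\end{pmatrix},\qquad w=\frac{m_t|X_t|}{m_1+m_2}=\frac{m_2-m_1}2|\sin2\theta|.$$
Multiplying out gives the identity
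$$N_u(\zeta)=\begin{pmatrix}p&-w\zeta\\-w\zeta&\bar p\end{pmatrix}^2+(u^2-w^2)(\zeta^2-1)\,\mathbf 1.\tag{11}$$

If $w\le u$, both terms are semidefinite for $\zeta\ge1$. If $w>u$, choose $\zeta=\sqrt{p\bar p}/w$, which exceeds 1 because $p\bar p-w^2=m_1m_2>0$. The first term is then singular, and $N_u$ has a negative eigenvalue. So $N_u$ is semidefinite for all $\zeta\ge1$ exactly when $w\le u$.

Taking $u=\kappa_{\max}m_t$, **a stable vacuum requires, for any $m_A$,**
$$\boxed{\,|X_t|\le\kappa_{\max}(m_1+m_2),\qquad\text{i.e.}\qquad(m_2-m_1)|\sin2\theta|\le2\kappa_{\max}m_t\le2.28\,m_t\,}\tag{12}$$
For $m_U\ll m_Q$ and large $\tan\beta$ this lowers the traditional limit $1.73\,m_Q$ on the mixing to $1.14\,m_Q$.

The bound is nearly optimal. Taking $u=\kappa_{\min}m_t$ shows that $|X_t|\le\kappa_{\min}(m_1+m_2)$ implies (6) for $h\ge v$. For $h\le v$ it suffices that $N_{m_t}$ be semidefinite, since $K_-\le y^2$. Suppose that $m_L,m_R>0$ and $m_Lm_R\ge m_t^2$. Then the diagonal of $N_{m_t}$ is positive, and
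$$\zeta^{-2}\det N_{m_t}=m_L^2m_R^2\,\zeta^{-2}+m_t^4\zeta^2+\text{const}$$
decreases on $0<\zeta\le1$ to the value $m_1^2m_2^2>0$. For such masses and large $m_A$, the critical value of $|X_t|/(m_1+m_2)$ thus lies between $\kappa_{\min}$ and $\kappa_{\max}$. For $\tan\beta\ge10$ these differ by less than 5%.

Equation (12) also limits how far mixing can lower the stop mass. We have $p^2=m_L^2+m_t^2-w^2$ and $\bar p^2=m_R^2+m_t^2-w^2$. The smaller eigenvalue of $\mathcal M$ increases with $p$ and $\bar p$, and decreases with $w$. Put $a_{L,R}^2=m_{L,R}^2-(\kappa^2-1)m_t^2$. When both are positive,
$$m_1\ge\frac{a_L+a_R}2-\sqrt{\frac{(a_L-a_R)^2}4+\kappa^2m_t^2}\ \ge\ \min(a_L,a_R)-\kappa m_t.\tag{13}$$
In particular, in a stable vacuum
$$m_1<m_t\quad\Longrightarrow\quad\min(m_L^2,m_R^2)<2\kappa(1+\kappa)m_t^2<(2.21\,m_t)^2.\tag{14}$$
The constant 2.21 cannot be lowered below 2. Indeed, $m_L=m_R=m$ and $|X_t|=2m$ satisfy (9) for small $\mu$, and give $m_1=|m-m_t|$.

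## 6 Limits from the Selectron Direction

The stop potential allows a small $m_U^2$. In the universal model this needs a large $A_0$, which can destabilize the selectron direction. We use the small-Yukawa condition of [4] and recall its derivation.

Take $H_2=0$ and
$$|\tilde e_L|^2=|\tilde e_R|^2=|H_1|^2+|L|^2=\phi^2,\qquad|L|^2=|R|^2=|\mu H_1|/h_t.$$
All D-terms vanish, and the phase of $LR$ can be chosen to cancel the F-term of $H_2$. For $\phi\sim|A_e|/h_e$, up to relative corrections of order $h_e$,
$$V=\phi^2\left(m_{H_1}^2+m_{\tilde e_L}^2+m_{\tilde e_R}^2-2h_e|A_e|\phi+3h_e^2\phi^2\right).$$
At $\phi=|A_e|/3h_e$ this lies far below $V_0$ unless $A_e^2\le3(m_{H_1}^2+m_{\tilde e_L}^2+m_{\tilde e_R}^2)$. In terms of the universal parameters the condition is
$$(A_0+\epsilon_\ell M)^2\le9m_0^2+3\sigma_\ell M^2,\tag{15}$$
where
$$\epsilon_\ell=3(1-r_2)+\tfrac3{11}(1-r_1),\qquad\sigma_\ell=3(1-r_2^2)+\tfrac3{11}(1-r_1^2).$$

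This must be evaluated at a scale of order $\phi$. We allow any scale from $3\cdot10^7$ to $10^{10}$ GeV, for which $0.08\le x\le0.12$. There $0.316\le\epsilon_\ell\le0.442$ and $3\sigma_\ell\le2.4$. For every such choice, (15) implies
$$-S+0.95M\le\hat A\le S+1.09M,\qquad S=\sqrt{9m_0^2+2.4M^2}.\tag{16}$$

## 7 Strategy

At fixed $m_0$, $M$ and $\tan\beta$, the soft stop masses depend only on $\hat A^2$, which is bounded by (16). Equation (13) turns limits on the soft masses into limits on $m_1$, for any $\mu$.

For sharper statements we take $M\gg m_t$ at fixed $m_0/M$. By (14), (3) and $m_1^2\ge0$, a stop below the top then has $m_U^2=O(m_t^2)$. Up to corrections that vanish with $m_t/M$, eqs. (3) and (4) give
$$\hat A^2=\frac{3m_0^2+9.34M^2}\rho+\frac{5.34M^2}{1-\rho},\qquad m_2^2=m_Q^2=\tfrac12m_0^2+1.911M^2,\tag{17}$$
$$\mu^2\cot^2\beta=\frac{m_0^2+0.449M^2+(\frac12m_0^2+4.222M^2)\tan^2\beta}{\tan^2\beta\,(\tan^2\beta-1)}.\tag{18}$$
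The last expression decreases with $\tan\beta$. Only the signs of $\hat A$ and $\mu$ remain free. We test them with (12) and (16) for exclusion, and with (9) and (15) for existence.

## 8 Results

We first derive a limit valid over the whole range of $\tan\beta$ up to 10. From (16),
$$\hat A^2\le(S+1.09M)^2\le1.2S^2+6(1.09M)^2\le10.8\,m_0^2+10.02\,M^2.$$
Inserting this in (3) gives
$$m_U^2\ge(3.114-4.673\rho+3.34\rho^2)M^2-(1-\rho)(3.6\rho-1)m_0^2.\tag{19}$$
The first bracket exceeds 1.47 for every $\rho$, and $(1-\rho)(3.6\rho-1)<0.47$. Therefore
$$m_U^2\ge1.47M^2-0.47m_0^2,\qquad m_Q^2\ge2.64M^2+0.26m_0^2.$$
Since $\kappa^2-1+d_L/y^2<0.45$, eq. (13) yields
$$\boxed{\,m_{\tilde t_1}\ge\sqrt{1.47\,m_{1/2}^2-0.47\,m_0^2-0.45\,m_t^2}-1.14\,m_t\,}\tag{20}$$
whenever the radicand is positive. This holds for all $A_0$ and both signs of $\mu$. It has three consequences:

- A stop below the top requires $m_0^2>3.1\,m_{1/2}^2-11\,m_t^2$.
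- For $m_0\le m_{1/2}$ and a gluino mass of at least 2.2 TeV, the first form of (13) gives $m_{\tilde t_1}\ge1.0$ TeV.
- For $M\gg m_t$, eq. (19) allows a light stop only if $m_0>0.75\,M/\sqrt{1-\rho}$. This limit diverges at the top fixed point.

Next let $5\le\tan\beta\le10$, so that $\rho<2/3$ by (2). Suppose that $M\gg m_t$, $m_1<m_t$ and $m_0\le3M$. Both signs of $\hat A$ lead to a contradiction.

For $\hat A\le0$, note that $9.34/\rho+5.34/(1-\rho)\ge(\sqrt{9.34}+\sqrt{5.34})^2>28$. Equation (17) then gives $\hat A^2\ge4.5m_0^2+28M^2$. On the other hand, (16) and $S\ge3m_0$ give
$$\hat A^2\le(S-0.95M)^2\le9m_0^2-5.7m_0M+3.31M^2.$$
Together these require $4.5m_0^2-5.7m_0M\ge24.69M^2$. For $m_0\le3M$ the left side is at most $23.4M^2$.

For $\hat A>0$, eq. (17) gives $(1-\rho)^2\hat A^2\ge\frac12m_0^2+3.33M^2>m_Q^2$, so $A_t>m_Q+1.08M$. By (18), $|\mu|\cot\beta\le0.62M$, and by (17), $m_Q\le2.54M$. Thus
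$$|X_t|>m_Q+0.46M>1.14\,m_Q,$$
which violates (12).

Both contradictions have a finite margin. For $5\le\tan\beta\le10$ and sufficiently large $M/m_t$, **a stop below the top therefore requires $m_0>3\,m_{1/2}$.**

This threshold cannot be raised to 4. Take $m_0=4M$ and $1.7\le\tan\beta\le10$, so that $0.58\le\rho\le0.86$. Choose $\hat A<0$ such that $m_R^2=0$. Then (17) becomes
$$\frac{\hat A^2}{M^2}=\frac{57.34}\rho+\frac{5.34}{1-\rho}.$$
The right side is convex in $\rho$, so its end values give $|\hat A|\le10.57M$. It follows that $|A_0+\epsilon_\ell M|\le11.66M<3m_0$, and (15) is satisfied.

The quantity $(1-\rho)|\hat A|$ decreases with $\rho$. From (3) and (18),
$$0.34M\le-A_t\le3.36M,\qquad0.35M\le|\mu|\cot\beta\le3.08M.$$
Choosing $\mu$ with the sign of $A_t$ gives $|X_t|\le3.01M$, while $m_L>3.14M$. Also $m_{H_1}^2>M_Z^2/2$. Hence (9) holds for large $M/m_t$, and the vacuum is stable in the Higgs–stop sector at the actual value of $m_A$.

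The lower diagonal entry of $\mathcal M^2$ equals $m_t^2$, so $m_1\le m_t$, with strict inequality unless $X_t=0$. **The stop can thus lie below the top, without a deeper stop minimum, for an arbitrarily large ratio of gluino to top mass.**

The same is true of a stop nearly degenerate with the bino. Lower $|\hat A|$ until $m_R=M_1=0.464M$. This also lowers $|\mu|$ and raises $m_L$, so $|X_t|\le3.36M<m_L+m_R$, and (9) and (15) still hold. Table 1 collects the results.

| Range | Statement on $m_{\tilde t_1}<m_t$ | Derived from |
|---|---|---|
| Any soft terms | needs $\min(m_L^2,m_R^2)<(2.21\,m_t)^2$ | (12) |
| $\tan\beta\le10$ | needs $m_0^2>3.1\,m_{1/2}^2-11\,m_t^2$ | (12), (15) |
| $5\le\tan\beta\le10$ | needs $m_0>3\,m_{1/2}$ | (12), (15) |
| $1.7\le\tan\beta\le10$ | occurs at $m_0=4\,m_{1/2}$ | (9), (15) |

*Table 1: Conditions for a stop below the top. The last three rows assume universal soft terms, and the last two assume $m_{1/2}\gg m_t$.*

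These results can be compared with earlier spectra. The typical fit of [1] has $m_2-m_1=323$ GeV and $m_t=165$ GeV, so it passes (12) for any mixing angle. Its mechanism does not scale up, however: for maximal mixing a stop below the top needs $m_2<3.3\,m_t$. For a heavy spectrum, a light stop points to a large $m_0/m_{1/2}$ and does not select a small $\tan\beta$.

The first benchmark examined in [10] has $m_1=375$ GeV, $m_2=2226$ GeV and $\theta=0.118$. It gives $(m_2-m_1)\sin2\theta=433$ GeV, well above the limit of about 330 GeV from (12), in agreement with the instability found there numerically. That benchmark has $\hat A>0$ in our convention, whereas our stable points have $\hat A<0$. Stability against stop vacuum expectation values therefore does not by itself give a lower limit on the ratio of stop to gluino mass.

Our limits concern absolute stability at the stated orders of perturbation theory. Higher orders will shift the coefficients, and a long-lived false vacuum can evade the limits. Within these approximations the exclusions hold in the full field space, since each exhibits a point below the electroweak vacuum. The existence statement covers only the Higgs–stop sector and the selectron direction. It does not impose the measured Higgs mass, collider searches or cosmology, so we do not claim that a stop below the top is experimentally viable.
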